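# Euler flows that preserve completely random measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grotto and Peccati proved that homogeneous completely random measures satisfying a moment condition are infinitesimally invariant for the 2D Euler equation. We show that every homogeneous completely random measure is the law, at all times, of a global weak solution. For a class of pure-jump measures with infinite Lévy measure, including the gamma measure, we construct a measure-preserving flow and prove that it is unique. The vorticity then consists of infinitely many point vortices, dense in the domain. For this class on the torus, we also prove that the Liouville operator is essentially skew-adjoint on cylinder functions.

## 1. Setting and results

### 1.1 The equation

Let $D$ be a smooth, bounded, simply connected planar domain, or the torus $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Let $G$ be the Green function of $-\Delta$, with Dirichlet condition or zero mean. Put $K=\nabla_x^\perp G$, $\zeta=\int G(\cdot,y)\,dy$ and $U=\nabla^\perp\zeta$. For $\varphi\in C_c^\infty(D)$, the Delort–Schochet kernel [Sc] is
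$$H_\varphi(x,y)=\tfrac12\big(\nabla\varphi(x)\cdot K(x,y)+\nabla\varphi(y)\cdot K(y,x)\big),\qquad H_\varphi(x,x)=0 .$$
In [GP] it is written using $K(x,y)=-K(y,x)$. That identity fails when there is a boundary, so we keep the form above. The weak Euler equation is
$$\omega_t(\varphi)=\omega_0(\varphi)+\int_0^tB_\varphi(\omega_s)\,ds,\qquad B_\varphi(\omega)=\iint H_\varphi\,d\omega\,d\omega. \tag{1}$$

If $\omega=a\,dx+\mu$, with $\mu=\sum\gamma_i\delta_{x_i}$ and $\sum|\gamma_i|<\infty$, then
$$B_\varphi(\omega)=a\,\mu(U\cdot\nabla\varphi)+\sum_{i,j}\gamma_i\gamma_jH_\varphi(x_i,x_j). \tag{2}$$
When $\sum_{i\ne j}|\gamma_i\gamma_j|/|x_i-x_j|<\infty$, this equals $\sum\gamma_i\,b_i\cdot\nabla\varphi(x_i)$, where $b$ is the vector field of the point vortex system
$$\dot x_i=b_i(x):=aU(x_i)+\sum_{j\ne i}\gamma_jK(x_i,x_j). \tag{3}$$
As in [GP], there is no self-interaction. In particular, on a bounded domain a vortex does not interact with its own image.

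Let $M$ be the homogeneous completely random measure with Lévy triple $(a_0,q,\nu)$. Here $q\ge0$ is the Gaussian variance, and we assume only $\int1\wedge\gamma^2\,d\nu<\infty$. Let $m$ be its law on $H^{-2}(D)$.

To define $B_\varphi(M)$, let $\Gamma$ be the finite list of jump sizes of modulus greater than 1, and let $\sigma$ be the sum of their moduli. Set $I^2(1_{A\times A'})=M(A)M(A')$ for disjoint $A,A'$, and extend linearly. Given $\Gamma$, the large jumps have independent uniform positions. Expanding in these jumps and using the usual isometries for the rest of $M$ gives
$$\mathbb E[M(f)^2\mid\Gamma]\le C(1+\sigma)^2\|f\|_2^2,\qquad \mathbb E[I^2(h)^2\mid\Gamma]\le C(1+\sigma)^4\|h\|_2^2. \tag{4}$$
The constant depends only on $D$, $a_0$ and an upper bound for $q+\int_{|\gamma|\le1}\gamma^2d\nu$. So $I^2$ extends to $L^2(D^2)$, and we put $B_\varphi(M)=I^2(H_\varphi)$. This agrees with (2) when $q=0$ and $\int1\wedge|\gamma|\,d\nu<\infty$.

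Following [GP], an **$m$-solution** is a measurable distribution-valued process that has law $m$ at each time and, for each $\varphi$, almost surely satisfies (1) for all $t$. A **solution flow** is a measurable group $(\mathcal T_t)_{t\in\mathbb R}$ of $m$-preserving maps whose orbits form an $m$-solution.

Let $\mathcal C$ be the space of cylinder functions $F=f(\omega(\varphi_1),\dots,\omega(\varphi_n))$ with $f\in C_b^\infty$. The Liouville operator on $\mathcal C$ is $\mathcal AF=\sum_k\partial_kf\,B_{\varphi_k}$.

### 1.2 Previous results

The main theorem of Grotto and Peccati [GP] assumes $\int|\gamma|\vee\gamma^2\,d\nu<\infty$ and states that $\int\mathcal AF\,dm=0$. Hence $\mathcal A$ is skew-symmetric. They leave open:

- the existence of $m$-solutions, in particular without moments;
- the existence of a solution flow, or of an extension of $\mathcal A$ generating a positivity-preserving unitary group;
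- the essential skew-adjointness of $\mathcal A$.

For white noise, solutions were constructed by Albeverio–Cruzeiro [AC] and Flandoli [F]. For $q=0$ and *finite* $\nu$, a flow is given by the almost-everywhere theory of finitely many vortices [DP, MP]. In that case Albeverio and Ferrario [AF] obtained Markov uniqueness and asked about essential self-adjointness on cylinder functions. Grotto [G] proved it for finitely many vortices on a different domain, consisting of functions of the positions that are smooth on open sets of full measure. I know of no earlier flow or uniqueness theorem for infinite $\nu$.

### 1.3 New results

**Theorem 1.** For every Lévy triple there is an $m$-solution defined for all $t\in\mathbb R$.

The main results are the next two theorems. Call a nondecreasing function $\mathsf n\ge2$ **slow** if, for every $k\in\mathbb N$,
$$\mathsf n\big(\mathsf n(R)^k\big)^k=O(\log R)\qquad(R\to\infty).$$
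For example, $\mathsf n$ is slow if $\mathsf n(R)=O((\log R)^p)$ for some $p$. For a finite or infinite sequence $\gamma$ of nonzero reals, and for a Lévy measure $\nu$, put
$$\mathsf n_\gamma(R)=2+\#\{i:|\gamma_i|\ge1/R\},\qquad \mathsf n_\nu(R)=2+\nu(|\gamma|\ge1/R).$$

**Theorem 2.** Let $a\in\mathbb R$ and let $\mathsf n_\gamma$ be slow. (It suffices that $|\gamma_i|\le Ce^{-i^\alpha}$ for some $\alpha>0$; the signs are arbitrary.) Let $\lambda$ be the law of independent uniform positions.

For $\lambda$-almost every $x$, system (3) has a global smooth solution starting at $x$, without collisions, and the solution maps preserve $\lambda$. This solution is the only family of continuous paths $y_i(t)\in D$ starting at $x$ for which $a\,dx+\sum\gamma_i\delta_{y_i(t)}$ solves (1). It is the coordinatewise, locally uniform limit of the finite systems obtained by deleting the smallest vortices.

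**Theorem 3.** Let $q=0$ and let $\mathsf n_\nu$ be slow.

(a) There is a solution flow $\mathcal T_t$ preserving $m$.

If moreover $\int\gamma^2d\nu<\infty$, then:

(b) Every $m$-solution satisfies $\omega_t=\mathcal T_t\omega_0$ for all $t$, almost surely.

(c) $\mathcal C$ is a core for the generator of $F\mapsto F\circ\mathcal T_t$ in $L^1(m)$. Exactly one skew-adjoint extension of $\mathcal A$ in $L^2(m)$ generates a positivity-preserving group.

(d) If $D=\mathbb T^2$, then $(\mathcal A,\mathcal C)$ is essentially skew-adjoint in $L^2(m)$.

Theorem 3 covers the gamma measure, $d\nu=\gamma^{-1}e^{-\gamma}1_{\gamma>0}\,d\gamma$, and the variance-gamma and beta measures. Part (d) also holds for cylinder functions of Fourier modes, because Fourier truncations of test functions converge in $C^2$. Some restriction on the uniqueness class is necessary, since general weak solutions allow a vortex to burst [GPa].

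We do not obtain a flow when $q>0$ or when $\mathsf n_\nu$ grows like a power. We do not prove (d) on bounded domains.

The main difficulty is that the available bound on the strain at vortex $i$ is a power of $i$. Gronwall's lemma then loses a factor $\exp(i^C)$. Section 5 replaces this factor by $|\gamma_i|^{-o(1)}$, using an adiabatic invariant. Section 6 deduces weak–strong uniqueness, even for solutions that run back and forth in time. This stronger form gives (c) and (d).

## 2. Two tools

**Green function bounds.** Write $K_*(z)=-z^\perp/(2\pi|z|^2)$, $g=G+\frac1{2\pi}\log|x-y|$ and $d(x)=\operatorname{dist}(x,\partial D)$. On the torus put $d=1$, and use $g$ only for $|x-y|\le1/4$. For $p\ge1$,
$$|\nabla^pG|\le C_p|x-y|^{-p},\qquad|\nabla^pg|\le C_p\min(d(x),d(y))^{-p},\qquad|\nabla_xg|\le C/d(x).$$
On a domain these standard bounds follow from the formula for the disc and the boundary smoothness of the Riemann map. There $\zeta$ is smooth up to the boundary and comparable to $d$.

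Since $K_*$ is odd and $|\nabla\varphi|\le Cd\,\|\nabla^2\varphi\|_\infty$, we have
$$\|H_\varphi\|_\infty\le C\|\nabla^2\varphi\|_\infty. \tag{5}$$
With $r=|x-y|$, we also have
$$\Big|\frac{x-y}{r}\cdot K(x,y)\Big|\le Cr^{-1/2}d(x)^{-1/2},\qquad|\nabla\zeta(x)\cdot K(x,y)|\le Cd(x)^{1/2}r^{-3/2}. \tag{6}$$
Indeed, both left sides are at most $C/r$. The first is at most $C/d(x)$, because $z\cdot K_*(z)=0$. The second vanishes for $x\in\partial D$, so it is at most $Cd(x)/r^2$.

**Superposition principle** [AT, Theorem 7.1]. Let $(\pi_s)_{s\in[0,1]}$ be a weakly continuous curve of probability measures on $\mathbb R^{\mathbb N}$. Let $v$ be a Borel field with $\iint|v_s^k|\,d\pi_s\,ds<\infty$ for each coordinate $k$. Suppose that $\frac d{ds}\int F\,d\pi_s=\int v_s\cdot\nabla F\,d\pi_s$, in the sense of distributions, for all $C_b^\infty$ cylinder functions $F$. Then there is a process with marginals $\pi_s$ whose coordinates are absolutely continuous and solve $\dot X^k=v_s^k(X)$.

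To apply this to vorticities we use the coordinates $\omega(\varphi_k)$, where $(\varphi_k)$ is sequentially dense in $C_c^\infty(D)$. The use of superposition to pass from stationary solutions of a Liouville equation to global trajectories is developed in [AFS].

Throughout, $\chi$ is a smooth radial function that equals 1 for $|z|\le1$, equals 0 for $|z|\ge2$, and is strictly decreasing in $|z|$ in between.

## 3. Proof of Theorem 1

We first show that
$$\mathbb E[\mathcal AF(M)\mid\Gamma]=0\qquad(F\in\mathcal C). \tag{7}$$
If $q=0$ and $\nu$ is finite, condition on all the intensities. Then $\mathcal AF=\sum_ib_i\cdot\nabla_{x_i}F$. Each term integrates to zero in $x_i$, because $b_i$ is the orthogonal gradient of a $W_0^{1,1}(D)$ function of $x_i$.

In general, keep the drift and the large jumps. Replace the Gaussian part and the small jumps by compensated jumps with Lévy measure
$$\nu|_{\{1/k<|\gamma|\le1\}}+\tfrac12qk^2(\delta_{1/k}+\delta_{-1/k}).$$
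Given $\Gamma$, the finite-dimensional laws of these measures $M_k$ converge to those of $M$, and (4) holds uniformly in $k$. Approximate each $\varphi_j$ in $L^2$ by simple functions, and each $H_{\varphi_j}$ by off-diagonal simple functions. This shows that $(M_k(\varphi_j),B_{\varphi_j}(M_k))_j$ converges in law to the corresponding vector for $M$. Since (4) also gives uniform integrability, (7) follows.

Now weight the probability by a density $w(\sigma)$ proportional to $(1+\sigma)^{-4}$. Under the weighted probability, $B_\varphi\in L^2$. By (7), the law of $(\sigma,(M(\varphi_k))_k)$ is a stationary solution of the continuity equation with field $(0,(B_{\varphi_k})_k)$. Superposition gives a process on $[0,1]$ along which $\sigma$ is constant. After reweighting its law by $1/w(\sigma)$, the vorticity has law $m$ at every time, and (1) holds for all $\varphi_k$.

For smooth $D'\Subset D$, (4) and (5) show that $\varphi\mapsto B_\varphi$ is bounded from $H_0^4(D')$ to the weighted $L^2$ space. It is therefore Hilbert–Schmidt on $H^6_0(D')$. So $B$ has an $H^{-6}_{\rm loc}$-valued version, which is almost surely integrable along the process. Thus $\omega_t=\omega_0+\int_0^tB(\omega_s)ds$ is a continuous distribution-valued path solving (1).

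Finally, concatenate copies of this process on the intervals $[n,n+1]$, $n\in\mathbb Z$, using its conditional laws given an endpoint. ∎

## 4. Separated solutions

In Sections 4–6, $\mathsf n_\gamma$ is slow and $|\gamma_1|\ge|\gamma_2|\ge\cdots$.

A slow function satisfies $\mathsf n(R)=R^{o(1)}$. Indeed, $\mathsf n(R)\ge R^{1/k}$ implies $\mathsf n(\mathsf n(R)^k)^k\ge R$, which fails for large $R$. Put $n_i=\mathsf n_\gamma(1/|\gamma_i|)\ge i$. Then, for all $\theta,p>0$,
$$n_i\le C_\theta|\gamma_i|^{-\theta},\qquad\sum_i|\gamma_i|^\theta n_i^p<\infty. \tag{8}$$

Call a solution of (3) on $[-T,T]$ **separated** if, for some $c_0>0$,
$$d(x_i(t))\ge c_0n_i^{-4},\qquad|x_i(t)-x_j(t)|\ge c_0(n_in_j)^{-4}\qquad(i\ne j,\ |t|\le T).$$
By (8), the series in (3) can then be differentiated term by term. Induction gives
$$|\partial_t^px_i|\le C_p\,n_i^{C_p}\qquad(p\ge1). \tag{9}$$
The vorticity of a separated solution solves (1).

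**Lemma 4.** For each $T$ there is a process on $[-T,T]$, with law $\lambda$ at every time, whose paths are almost surely separated solutions.

*Proof.* We have $b_i\in L^1(\lambda)$. As in Section 3, $\int b\cdot\nabla F\,d\lambda=0$ for smooth functions $F$ of finitely many positions. Superposition, with the torus embedded in $\mathbb R^4$, gives a process in $\overline D^{\,\mathbb N}$ that solves (3) and has marginals $\lambda$.

Let $r$ be $|x_i-x_j|$ or, on a domain, $\zeta(x_i)$. If $r$ falls below $\delta$, then either it starts below $2\delta$ or it crosses $[\delta,2\delta]$. Hence
$$\mathbb P\Big(\min_{|t|\le T}r<\delta\Big)\le\lambda(r<2\delta)+\frac{2T}\delta\int_{\{r<2\delta\}}|b\cdot\nabla r|\,d\lambda .$$
For $r=|x_i-x_j|$, the background and the other vortices contribute $O(\delta^2)$ to the integral. The mutual interaction contributes $O(\delta^{3/2})$, by (6). For $r=\zeta(x_i)$, the integral is $O(\delta^{3/2})$, by (6) and $U\cdot\nabla\zeta=0$.

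So the probability is at most $C\delta^{1/2}$, uniformly in the indices. Summing over $i$ and $j$, separation with constant $c_0$ fails with probability at most $Cc_0^{1/2}$. Let $c_0\to0$. ∎

## 5. The stretching estimate

Fix a separated solution on $[-T,T]$. Define
$$S_i(t)=a\nabla U(x_i)+\sum_{j\ne i}\gamma_j\nabla_xK(x_i,x_j),\qquad\dot\Pi_i=S_i\Pi_i,\quad\Pi_i(0)=\mathrm{Id},$$
and $J_i=\sup_{|t|\le T}|\Pi_i(t)|$. The $2\times2$ matrix $S_i$ has trace zero, so $|\Pi_i^{-1}|=|\Pi_i|$.

**Proposition 5.** For every $\theta>0$, $J_i\le C_\theta|\gamma_i|^{-\theta}$.

The proof rests on the following lemma. It says that fast rotation around a vortex causes stretching that is only linear in the rotation rate.

**Lemma 6.** Let $L\ge L_0(T)$ be large and let $0<|\kappa|\le L$. For $|t|\le T$ and $|z|\le1/L$, let
$$\Psi(t,z)=\kappa\big(\log|z|+\beta(t)\cdot z\big)+P(t,z),\qquad w=\nabla^\perp\Psi .$$
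Assume that $P(t,0)=0$, that $\nabla P(t,0)=0$, and that $\beta$ and $P$ have $C^3$ norm at most $L$.

Let $z(t)$ be a $C^1$ curve and $S(t)$ a continuous trace-free matrix. Suppose that at some time $t_0$ the radius $r_0=|z(t_0)|>0$ satisfies $\Omega:=|\kappa|/r_0^2\ge L^5$. Suppose also that, whenever $r_0/2\le|z(t)|\le2r_0$,
$$\dot z=w(t,z)+e,\qquad S=\nabla w(t,z)+E,\qquad|e|/r_0+|E|\le1/\Omega .$$
Then every solution of $\dot\xi=S\xi$ satisfies $|\xi(t)|\le C\Omega e^{CL^3T}|\xi(0)|$ for $|t|\le T$.

*Proof.* Note that $r_0\le L^{-2}$. Put $P_1=-|z|^2\,z\cdot\dot\beta^\perp$ and $I=\Psi+P_1$. Since $\kappa|z|^{-2}z^\perp\cdot\nabla P_1=-\kappa\dot\beta\cdot z$, we get
$$\Theta:=(\partial_t+w\cdot\nabla)I=\partial_tP+\partial_tP_1+(\kappa\beta^\perp+\nabla^\perp P)\cdot\nabla P_1 .$$
On the annulus $r_0/2\le|z|\le2r_0$ we therefore have
$$|\Theta|+r_0|\nabla\Theta|\le CL^3r_0^2,\qquad|\nabla^2I|+|\nabla w|\le C\Omega,$$
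$$\Big|\frac I\kappa-\log|z|\Big|+r_0\Big|\frac{\nabla I}\kappa-\frac z{|z|^2}\Big|\le\frac CL .$$
While $z(t)$ is in the annulus, $|\frac d{dt}I(t,z(t))/\kappa|\le CL^3/\Omega\le CL^{-2}$. So $\log|z(t)|$ differs from $\log r_0$ by at most $C/L+CT/L^2<\log2$. Hence $z(t)$ stays in the annulus for all $|t|\le T$.

Let $v(t)=(r_0/\kappa)\nabla^\perp I(t,z(t))$. Then $|v|$ is bounded above and below by absolute constants. Since $\operatorname{div}w=0$,
$$(\partial_t+w\cdot\nabla)\nabla^\perp I=(\nabla w)\nabla^\perp I+\nabla^\perp\Theta .$$
Consequently $\dot v=Sv+f$, with $|f|\le CL^3/\Omega$.

Write $\xi=\alpha v+W\hat v$, where $\hat v=v^\perp/|v|^2$ and $W=\xi\cdot v^\perp$. Using $\operatorname{tr}S=0$, we find
$$\dot W=\xi\cdot f^\perp,\qquad|v|^2\dot\alpha=-\alpha\,f\cdot v+W\,(S\hat v-\dot{\hat v})\cdot v .$$
Thus $\Omega|\dot W|\le CL^3(|\alpha|+|W|)$ and $|\dot\alpha|\le C(|\alpha|+\Omega|W|)$. Apply Gronwall's lemma to $|\alpha|+\Omega|W|$. ∎

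*Proof of Proposition 5.* We may assume that the sequence is infinite and that $i$ is large. Let
$$N=\#\{j:|\gamma_j|\ge n_i^{-50}\}.$$
Then $N\to\infty$ as $i\to\infty$. By (8), $N<i$, and $n_j\le N+2\le n_i$ for $j\le N$. For $l=i$ or $l\le N$, the vortices of index greater than $N$ contribute to $\dot x_l$ and $S_l$ at most
$$Cn_i^8\sum_{j>N}|\gamma_j|n_j^8\le Cn_i^{-41}\sum_j|\gamma_j|^{1/50}n_j^8\le Cn_i^{-41}. \tag{10}$$

For $j\le N$, put $\kappa=-\gamma_j/2\pi$ and $\beta=-2\pi\nabla_xg(x_j,x_j)$. Let $P$ be the function
$$a\zeta(x_j+z)+\gamma_jg(x_j+z,x_j)+\sum_{l\le N,\ l\ne j}\gamma_lG(x_j+z,x_l)$$
minus its first-order Taylor polynomial at $z=0$. These data involve only the first $N$ trajectories. By separation and (9), they satisfy the bounds of Lemma 6 with $L=N^{C_0}$, where $C_0$ is independent of $i$ and $j$.

With $z=x_i-x_j$, (10) gives
$$\dot z=w(t,z)+e,\qquad S_i=\nabla w(t,z)+E,\qquad|e|+|E|\le Cn_i^{-41}$$
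whenever $|z|\le1/L$. There are two cases.

- Suppose $|\gamma_j|/(2\pi|x_i-x_j|^2)<L^5$ for all $j\le N$ and all times. Then $|S_i|\le CNL^5$.
- Otherwise, choose $j$ and $t_0$ at which this inequality fails. Separation gives $r_0\ge c_0n_i^{-8}$ and $\Omega\le Cn_i^{16}$. Hence $|e|/r_0+|E|\le Cn_i^{-33}\le1/\Omega$, and Lemma 6 applies.

In both cases $\log J_i\le C\log n_i+N^C$. With $R=1/|\gamma_i|$, we have $n_i=\mathsf n_\gamma(R)$ and $N\le\mathsf n_\gamma(\mathsf n_\gamma(R)^{50})$. Slowness, with $k\ge\max(50,2C)$, gives $N^C=O(\sqrt{\log R})$. Therefore $\log J_i=o(\log R)$. ∎

## 6. Weak–strong uniqueness and the flow

**Proposition 7.** Let $x$ be a separated solution on $[-T,T]$. Let $c\in L^1(0,1)$, of arbitrary sign, and suppose that $\tau(s)=\int_0^sc$ stays in $[-T,T]$. Let $y_i:[0,1]\to D$ be continuous, with $y(0)=x(0)$. Put $\mu_s=\sum\gamma_i\delta_{y_i(s)}$ and $\omega_s=a\,dx+\mu_s$. Suppose that, for all $\varphi$ and $s$,
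$$\omega_s(\varphi)=\omega_0(\varphi)+\int_0^sc_r\,B_\varphi(\omega_r)\,dr. \tag{11}$$
Then $y(s)=x(\tau(s))$ for all $s$.

*Proof.* By approximation with sums of products, (11) extends to smooth time-dependent test functions:
$$\tfrac d{ds}\,\mu_s(\varphi(\tau(s),\cdot))=c_s\big[\mu_s(\partial_t\varphi)+B_\varphi(\omega_s)\big].$$
Below, $x_i$, $\dot x_i$, $S_i$ and $\Pi_i$ are evaluated at $\tau(s)$.

Let $\varepsilon$ be small. Write $X\prec Y$ if $|X|\le C_\theta\varepsilon^{-\theta}Y$ for every $\theta>0$, with constants independent of $\varepsilon$, $s$, $y$ and the indices. Put
$$N_1=\#\{i:|\gamma_i|>\varepsilon\},\qquad N_2=\#\{i:|\gamma_i|>\varepsilon^2\}.$$
Call the vortices $i\le N_1$ *large* and the others *small*. Let $\tilde\mu_s$ be the part of $\mu_s$ formed by the small ones. By (8) and Proposition 5,
$$n_i,\,J_i\prec1\quad(i\le N_2),\qquad\sum_{j>N_1}|\gamma_j|n_j^8\prec\varepsilon,\qquad\sum_{j>N_2}|\gamma_j|\prec\varepsilon^2 .$$
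In particular, the points $x_i$, $i\le N_2$, are at distance at least $\varepsilon^{o(1)}$ from each other and from the boundary. For these indices, the small vortices contribute $\prec\varepsilon$ to $\dot x_i$ and $S_i$.

We work on the maximal interval $[0,s_*]$ on which
$$|y_i-x_i|\le\varepsilon^{1/2}\qquad(i\le N_1). \tag{12}$$

*Step 1: little small vorticity comes near the large vortices.* Define
$$\psi(t,z)=\sum_{N_1<j\le N_2}\operatorname{sgn}(\gamma_j)\,\chi\big(\varepsilon^{-1/4}\Pi_j(t)^{-1}(z-x_j(t))\big).$$
The $j$-th term is supported where $|z-x_j|\prec\varepsilon^{1/4}$. For small $\varepsilon$, these supports are disjoint, lie in $D$, and miss the discs $B(x_i,2\varepsilon^{1/3})$, $i\le N_1$. Thus $|\psi|\le1$ and $\nabla^2\psi\prec\varepsilon^{-1/2}$.

Let $v(z)=aU(z)+\sum_{k\le N_1}\gamma_kK(z,y_k)$. On the $j$-th support, Taylor's formula and (12) give
$$v(z)-\dot x_j-S_j(z-x_j)\prec\varepsilon^{1/2}.$$
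Applying $\partial_t+v\cdot\nabla$ to $\Pi_j^{-1}(z-x_j)$ gives $\Pi_j^{-1}$ times this expression. Hence $(\partial_t+v\cdot\nabla)\psi\prec\varepsilon^{1/4}$. By (2) and (5),
$$\tfrac d{ds}\mu_s(\psi)=c_s\Big[\tilde\mu_s\big((\partial_t+v\cdot\nabla)\psi\big)+\iint H_\psi\,d\tilde\mu_s\,d\tilde\mu_s\Big]\prec|c_s|\,\varepsilon^{5/4}.$$
Initially, $\sum_{j>N_1}|\gamma_j|-\mu_0(\psi)\prec\varepsilon^2$. It follows that
$$\sum_{j>N_1}\big(|\gamma_j|-\gamma_j\psi(y_j)\big)\prec\varepsilon^{5/4}.$$
Every summand is nonnegative. Therefore
$$\sum_{j>N_1:\ |y_j-x_i|\le2\varepsilon^{1/3}}|\gamma_j|\prec\varepsilon^{5/4}\qquad(i\le N_1). \tag{13}$$

*Step 2: local centres of vorticity.* We use a device from the theory of concentrated vortices [MP]. For $i\le N_1$, put
$$\varphi_i(t,z)=(z-x_i(t))\,\chi\big(\varepsilon^{-1/3}(z-x_i(t))\big),\qquad\xi_i=\gamma_i^{-1}\mu_s(\varphi_i).$$
The function $\varphi_i$ is affine near $y_i$ and vanishes near the other large vortices. Since $|\gamma_i|>\varepsilon$, (13) gives
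$$\xi_i-(y_i-x_i)\prec\varepsilon^{-1+5/4+1/3}=\varepsilon^{7/12}. \tag{14}$$

Let $v_i=v-\gamma_iK(\cdot,y_i)$. By (2),
$$\frac{d\xi_i}{ds}=c_s\Big[v_i(y_i)-\dot x_i+\gamma_i^{-1}\tilde\mu_s\big((v_i-\dot x_i)\cdot\nabla\varphi_i\big)+\mathcal E_i\Big].$$
Here $\mathcal E_i$ collects the interactions of the small vortices with vortex $i$ and with each other. By (5),
$$\mathcal E_i\prec(\varepsilon+\varepsilon^2/|\gamma_i|)\,\varepsilon^{-1/3}\prec\varepsilon^{2/3}.$$
On the support of $\varphi_i$ we have $v_i-\dot x_i\prec\varepsilon^{1/3}$. So the term containing $\tilde\mu_s$ is $\prec\varepsilon^{7/12}$, by (13). Expanding $v_i(y_i)-\dot x_i$ to first order, and using (12) and (14), we obtain
$$\frac{d\xi_i}{ds}=c_s\Big[S_i\xi_i+\sum_{k\le N_1,\,k\ne i}\gamma_k\nabla_yK(x_i,x_k)\,\xi_k+\mathcal E_i'\Big],\qquad\mathcal E_i'\prec\varepsilon^{7/12}.$$

*Step 3: Gronwall.* Let $Z=\max_{i\le N_1}|\Pi_i^{-1}\xi_i|/(n_i^8J_i)$, so that $|\xi_k|\le n_k^8J_k^2Z$. Separation gives $|\nabla_yK(x_i,x_k)|\le Cn_i^8n_k^8$. The term $S_i\xi_i$ cancels in the derivative of $\Pi_i^{-1}\xi_i$, and $Z(0)\prec\varepsilon^{7/12}$ by (14). Hence
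$$Z(s)\le C_\theta\,\varepsilon^{7/12-\theta}+C\Big(\sum_k|\gamma_k|n_k^{16}J_k^2\Big)\int_0^s|c_r|Z(r)\,dr .$$
The series converges, by (8) and Proposition 5. So $Z\prec\varepsilon^{7/12}$, and $y_i-x_i\prec\varepsilon^{7/12}$ for $i\le N_1$.

For small $\varepsilon$ this strictly improves (12), so $s_*=1$. Letting $\varepsilon\to0$ in (12) completes the proof. ∎

**Proof of Theorem 2.** Proposition 7, with $c=\pm T$, gives the uniqueness statement. It also shows that separated solutions with the same initial point agree on their common interval. By Lemma 4, $\lambda$-almost every point therefore starts a global solution that is separated on every bounded interval.

The pairs $(\gamma,x(\cdot))$, with $\mathsf n_\gamma$ slow and $x$ such a solution, form a Borel set that is invariant under time shifts. The map $(\gamma,x(\cdot))\mapsto(\gamma,x(0))$ is injective on this set. By the Lusin–Souslin theorem, its image and its inverse are Borel. The solution maps thus form a measurable group on this image. They preserve $\lambda$, because the process in Lemma 4 has marginals $\lambda$.

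Finally, by Lemma 4, all the finite truncated systems have global solutions for almost every $x$. The proof of (12) is unchanged if the vortices $j>N_2$ are deleted from $y$. This gives the convergence statement. ∎

**Proof of Theorem 3(a).** Since $\mathsf n_\nu(R)=R^{o(1)}$, we have $\int1\wedge|\gamma|\,d\nu<\infty$. So $M=a\,dx+\sum\gamma_i\delta_{x_i}$ for a constant $a$. Given the intensities, the positions have law $\lambda$.

If $\nu$ is finite, then $\mathsf n_\gamma$ is almost surely bounded. Otherwise, the law of large numbers for the Poisson process gives $\mathsf n_\gamma(R)\le\mathsf n_\nu(R)^2$ for large $R$. In both cases $\mathsf n_\gamma$ is almost surely slow.

Define $\mathcal T_t$ by the group just constructed, and as the identity elsewhere. The number $n_i$ does not depend on how ties between intensities are ordered, so $\mathcal T_t$ does not depend on the labelling. Conditioning on the intensities shows that it preserves $m$. ∎

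## 7. Conservation of the intensities

From now on, all the hypotheses of Theorem 3 hold. An $m$-solution is not assumed to keep its intensities, so we must prove that it does. (A related result for curves of atomic probability measures is in [P].)

Write $\mu=\omega-a\,dx$ and $r_{ij}=|x_i-x_j|$, and let $\sum'$ denote a sum over distinct indices. For $p\in\{1,2\}$ and $k\le3$,
$$\Big\|\sum{}'\,|\gamma_{i_1}\cdots\gamma_{i_k}|\,W(x_{i_1},\dots,x_{i_k})\Big\|_{L^p(m)}\le C\|W\|_{L^p(D^k)}. \tag{15}$$
To see this, apply Minkowski's inequality given the intensities. The remaining factor $\sum'|\gamma_{i_1}\cdots\gamma_{i_k}|$ lies in $L^2$, by the Mecke formula and $\int|\gamma|\vee\gamma^2d\nu<\infty$. In particular,
$$|B_\varphi|\le C\|\nabla^2\varphi\|_\infty\,Q,\qquad Q=\sum|\gamma_i|+\sum{}'|\gamma_i\gamma_j|\in L^2(m). \tag{16}$$

**Proposition 8.** Let $\varrho\in L^\infty(m)$, or let $D=\mathbb T^2$ and $\varrho\in L^2(m)$. Let $(\omega_s,c_s)_{s\in[0,1]}$ be a measurable process that, for each $\varphi$, almost surely solves (11). Suppose that the law of each $\omega_s$ is absolutely continuous with respect to $m$, and that
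$$\mathbb E\int_0^1|c_s|\,\Phi(\omega_s)\,ds\le\int\Phi\varrho\,dm\qquad\text{for all measurable }\Phi\ge0. \tag{17}$$
Then, almost surely, $\mu_s=\sum\gamma_i\delta_{y_i(s)}$ for all $s$, with constant intensities $\gamma_i$ and continuous paths $y_i$ in $D$.

*Proof.* By (16) and (17), $\int|c_s|Q(\omega_s)ds<\infty$ almost surely. By density, (11) then holds for all $\varphi$ simultaneously.

*Step 1: approximate invariants.* Let $\rho(z)=\chi(2z)$ and $\rho_\eta(z)=\rho(z/\eta)$. Fix $h\in C_c^\infty(\mathbb R\setminus\{0\})$. On the torus let $\vartheta=1$. On a domain let $\vartheta=1-\chi(\zeta/\delta)$, using the radial profile of $\chi$, and take $\eta\ll\delta$. Define
$$Y(\mu)=\eta^{-2}\int\vartheta\,h(\mu*\rho_\eta)\,dy,\qquad\varphi_\mu=\eta^{-2}\rho_\eta*\big(\vartheta\,h'(\mu*\rho_\eta)\big).$$
The chain rule and Fubini's theorem, justified by (16), give $\frac d{ds}Y(\mu_s)=c_sX(\omega_s)$, where
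$$X(\omega)=B_{\varphi_\mu}(\omega)=\sum_i\gamma_i\,b_i\cdot\nabla\varphi_\mu(x_i)\qquad m\text{-a.e.}$$
For $k=1,2$,
$$|\nabla^k(\varphi_\mu-\varphi_{\mu'})(x)|\le C\eta^{-k}\min\{1,\ |\mu-\mu'|(B(x,2\eta))\}. \tag{18}$$

Write $\varphi_{[i]}$ and $\varphi_{[ij]}$ for $\varphi_\mu$ when $\mu$ consists of vortex $i$ alone, or of vortices $i$ and $j$ alone. If $\vartheta$ is constant, reflection symmetry gives
$$\nabla\varphi_{[i]}(x_i)=0,\qquad K_*(x_i-x_j)\cdot\nabla\varphi_{[ij]}(x_i)=0. \tag{19}$$

*Step 2: on the torus, $X$ is bounded in $L^2(m)$ and tends to 0 in $L^1(m)$ as $\eta\to0$.* Here $U=0$. Split $K=K_0+K_1+K_2$, where
$$K_0(z)=\chi(z/4\eta)K_*(z),\qquad K_1(z)=\big(\chi(8z)-\chi(z/4\eta)\big)K_*(z),$$
and $K_2$ is bounded independently of $\eta$.

By oddness and (19), the contribution of $K_0$ to $X$ is
$$\tfrac12\sum{}'\gamma_i\gamma_jK_0(x_i-x_j)\cdot\big[\nabla(\varphi_\mu-\varphi_{[ij]})(x_i)-\nabla(\varphi_\mu-\varphi_{[ij]})(x_j)\big].$$
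By (18), its modulus is at most $C\eta^{-2}\sum'|\gamma_i\gamma_j\gamma_l|\,1_{r_{ij}\le8\eta}\,1_{r_{il}\le10\eta}$.

The field $u=K_1*\mu$ is smooth and divergence free. So $\int u\cdot\nabla[h(\mu*\rho_\eta)]\,dy=0$, and the same holds with $\mu*\rho_\eta$ replaced by $\gamma_i\rho_\eta(\cdot-x_i)$. Together with (19), this shows that the contribution of $K_1$ equals
$$\eta^{-2}\sum_i\gamma_i\int\big[h'(\mu*\rho_\eta(y))-h'(\gamma_i\rho_\eta(y-x_i))\big]\,\nabla\rho_\eta(x_i-y)\cdot\big(u(x_i)-u(y)\big)\,dy .$$
On $B(x_i,\eta)$ we have $|\nabla u|\le C\sum_{j:\,r_{ij}>3\eta}|\gamma_j|r_{ij}^{-2}$. The modulus of this contribution is therefore at most $C\sum'|\gamma_i\gamma_j\gamma_l|\,1_{r_{il}\le2\eta}\,(\eta+r_{ij})^{-2}$.

For $K_2$, use the bound $|\nabla\varphi_\mu(x_i)|\le C\eta^{-1}\sum_{l\ne i}(1\wedge|\gamma_l|)1_{r_{il}\le2\eta}$, which follows from (18) and (19). Altogether,
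$$|X|\le C\sum{}'|\gamma_i\gamma_j\gamma_l|\,1_{r_{il}\le10\eta}\big[(\eta+r_{ij})^{-2}+\eta^{-1}\big]+C\eta^{-1}\sum{}'|\gamma_i\gamma_l|\,1_{r_{il}\le2\eta}.$$
Both kernels have $L^2$ norm $O(1)$ and $L^1$ norm $O(\eta)$. Now apply (15).

*Step 3: on a domain, $\limsup_{\eta\to0}\|X\|_{L^1(m)}\le C\delta^{1/2}$.* In the $i$-th term of $X$, we replace $\varphi_\mu$ by $\varphi_{[i]}$. In the interaction with vortex $j$ we do so in two stages, passing through $\varphi_{[ij]}$. The errors are bounded by sums of the form (15), with the following kernels.

- In the background term, (18) gives $C\eta^{-1}1_{r_{il}\le2\eta}$.
- Replacing $\varphi_\mu$ by $\varphi_{[ij]}$ gives $C\eta^{-1}r_{ij}^{-1}1_{r_{il}\le2\eta}$.
- Replacing $\varphi_{[ij]}$ by $\varphi_{[i]}$ gives $C_\delta(\eta^{-1}+r_{ij}^{-1})1_{r_{ij}\le2\eta}$. Indeed, $K-K_*$ is bounded near the support of $\vartheta$. Freezing $\vartheta$ at $x_i$ changes the two gradients by $O_\delta(1)$, and (19) then removes $K_*$.

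All three errors are $O_\delta(\eta)$ in $L^1(m)$.

Put $\tilde h(\gamma)=\int h(\gamma\rho(z))dz$, so that $|\tilde h(\gamma)|\le C|\gamma|$. Differentiating $Y(\gamma_i\delta_{x_i})$ in $x_i$ gives
$$\gamma_i\nabla\varphi_{[i]}(x_i)=\int h(\gamma_i\rho(z))\nabla\vartheta(x_i+\eta z)\,dz=\tilde h(\gamma_i)\nabla\vartheta(x_i)+O_\delta(\eta|\gamma_i|).$$
Since $U\cdot\nabla\vartheta=0$, (15) and (6) yield
$$\limsup_{\eta\to0}\|X\|_{L^1(m)}\le C\iint|\nabla\vartheta(x)\cdot K(x,y)|\,dx\,dy\le C\delta^{1/2}.$$

*Step 4: conservation.* By Steps 2 and 3, we can choose $\eta_k\to0$, and on a domain $\delta_k\to0$, so that the corresponding functions satisfy $\sum_k\int|X_k|\varrho\,dm<\infty$. By (17), almost surely
$$\sup_s|Y_k(\mu_s)-Y_k(\mu_0)|\to0. \tag{20}$$

For every finite purely atomic measure $\mu$ on $D$, with atoms of masses $\gamma_i$, we have $Y_k(\mu)\to\sum\tilde h(\gamma_i)$. This is clear for finitely many atoms. It extends to the general case because the $Y_k$ are uniformly Lipschitz in total variation.

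Countably many choices of $h$ determine the Radon measure $\sum_i(\gamma_i\rho)_\#dz$ on $\mathbb R\setminus\{0\}$. Its atom at $u$ has mass $\frac\pi4\#\{i:\gamma_i=u\}$. So (20) has the following consequence: almost surely, whenever $\mu_s$ is a finite purely atomic measure, it has the same intensities as $\mu_0$, with multiplicities.

By absolute continuity, this applies almost surely at all rational $s$. For any other $s$, take rationals $s_k\to s$ and write $\mu_{s_k}=\sum\gamma_i\delta_{y_i^k}$. Along a subsequence, $y_i^k\to y_i'\in\overline D$ for every $i$. Continuity in the sense of distributions gives
$$\mu_s=\sum_{i:\,y_i'\in D}\gamma_i\delta_{y_i'}. \tag{21}$$
So $\mu_s$ is finite and purely atomic, and the intensities are conserved at every time.

*Step 5: continuous labels.* The argument for (21) now applies to any $s$ and any sequence $s_k\to s$. The sum of $|u|/(1+|u|)$ over the atom masses $u$ strictly decreases if atoms merge or are lost. Since the intensities are conserved, the points $y_i'$ in (21) must be distinct and lie in $D$.

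Hence, for each value of the intensity, the finite set of atoms with that intensity moves continuously as an unordered configuration of distinct points. Path lifting to ordered configurations gives continuous labels. ∎

## 8. Proof of Theorem 3(b)–(d)

**(b)** Apply Proposition 8 to $s\mapsto\omega_{\pm Ts}$, with $c=\pm T$ and $\varrho=T$. Almost surely, $\omega_0$ starts a global separated solution. Proposition 7 gives $\omega_t=\mathcal T_t\omega_0$ for $|t|\le T$, and $T$ is arbitrary.

**(c) and (d).** Let $p=1$, or let $p=2$ and $D=\mathbb T^2$. The space $\mathcal C$ is dense in $L^p(m)$, and for $F\in\mathcal C$,
$$F\circ\mathcal T_t-F=\int_0^t(\mathcal AF)\circ\mathcal T_s\,ds,\qquad\mathcal AF\in L^2(m).$$
So the flow induces a strongly continuous group of isometries of $L^p(m)$ whose generator extends $\mathcal A$. To show that $\mathcal C$ is a core, it suffices to show that $(1-\mathcal A)\mathcal C$ is dense.

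Suppose it is not. Then there is a nonzero real $f\in L^{p'}(m)$ with
$$\int fF\,dm=\int f\,\mathcal AF\,dm\qquad(F\in\mathcal C).$$
Taking $F=1$ gives $\int f\,dm=0$, so we may normalise $\int f^\pm dm=1$.

We represent $f$ by trajectories that run in both time directions. This follows an idea of Ambrosio and Bernard [AB], combined with the Dacorogna–Moser interpolation as used in [Sa]. Put
$$f_s=(1-s)f^-+sf^+,\qquad c_s=f/f_s\quad(0<s<1),$$
with $c_s=0$ where $f=0$. Then
$$\frac d{ds}\int Ff_s\,dm=\int c_s\,\mathcal AF\,f_s\,dm,\qquad|c_s|f_s=|f|.$$
Since $fB_\varphi\in L^1(m)$, superposition gives a process with marginals $f_sm$ that solves (11) for all $\varphi_k$, with speed $c_s(\omega_s)$. By (16), the right side of (11) defines it as a distribution at every time.

Condition (17) holds with equality for $\varrho=|f|$. Propositions 8 and 7 therefore give, almost surely,
$$\omega_s=\mathcal T_{\tau(s)}\omega_0,\qquad\tau(s)=\int_0^sc_r(\omega_r)\,dr .$$

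For $F\in\mathcal C$, let $\hat F=\int_0^\infty e^{-t}F\circ\mathcal T_t\,dt$. This function is bounded, and along each orbit it is $C^1$ with derivative $\hat F-F$. Hence
$$\int f\hat F\,dm=\mathbb E\big[\hat F(\omega_1)-\hat F(\omega_0)\big]=\mathbb E\int_0^1c_s(\omega_s)\,(\hat F-F)(\omega_s)\,ds=\int f(\hat F-F)\,dm .$$
So $\int fF\,dm=0$ for all $F\in\mathcal C$. This forces $f=0$, a contradiction.

Thus $\mathcal C$ is a core. For $p=2$ the generator is skew-adjoint, which proves (d).

It remains to prove the last assertion of (c). The flow provides one skew-adjoint extension of $\mathcal A$ that generates a positivity-preserving group. Let $V_t$ be the group generated by any such extension. Since $\mathcal A1=0$, we have $V_t1=1$. By unitarity, $V_t$ preserves integrals, and by positivity it is an $L^1$ contraction. It therefore extends to a strongly continuous group on $L^1(m)$ whose generator extends $\mathcal A$. The core property in $L^1(m)$ then gives $V_tF=F\circ\mathcal T_t$. ∎

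## References

- [AB] L. Ambrosio, P. Bernard, *Uniqueness of signed measures solving the continuity equation for Osgood vector fields*, Rend. Lincei Mat. Appl. 19 (2008).
- [AC] S. Albeverio, A. B. Cruzeiro, *Global flows with invariant (Gibbs) measures for Euler and Navier–Stokes two dimensional fluids*, Comm. Math. Phys. 129 (1990).
- [AF] S. Albeverio, B. Ferrario, *2D vortex motion of an incompressible ideal fluid: the Koopman–von Neumann approach*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 6 (2003).
- [AFS] Z. Ammari, S. Farhat, V. Sohinger, *Almost sure existence of global solutions for general initial value problems*, arXiv:2305.17789.
- [AT] L. Ambrosio, D. Trevisan, *Well-posedness of Lagrangian flows and continuity equations in metric measure spaces*, Anal. PDE 7 (2014).
- [DP] D. Dürr, M. Pulvirenti, *On the vortex flow in bounded domains*, Comm. Math. Phys. 85 (1982).
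- [F] F. Flandoli, *Weak vorticity formulation of 2D Euler equations with white noise initial condition*, Comm. Partial Differential Equations 43 (2018).
- [G] F. Grotto, *Essential self-adjointness of Liouville operator for 2D Euler point vortices*, J. Funct. Anal. 279 (2020); arXiv:1910.13134.
- [GP] F. Grotto, G. Peccati, *Infinitesimal invariance of completely random measures for 2D Euler equations*, Theory Probab. Math. Statist. 107 (2022); arXiv:2110.05206.
- [GPa] F. Grotto, U. Pappalettera, *Burst of point vortices and non-uniqueness of 2D Euler equations*, arXiv:2011.13329.
- [MP] C. Marchioro, M. Pulvirenti, *Mathematical Theory of Incompressible Nonviscous Fluids*, Springer, 1994.
- [P] A. Pinzi, *A study of the metric measure space of probability measures via a purely atomic superposition principle*, arXiv:2511.21204.
- [Sa] F. Santambrogio, *A Dacorogna–Moser approach to flow decomposition and minimal flow problems*, ESAIM Proc. Surveys 45 (2014).
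- [Sc] S. Schochet, *The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation*, Comm. Partial Differential Equations 20 (1995).
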